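\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newtheorem{thml}{Theorem}
\renewcommand*{\thethml}{\Alph{thml}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bO}{\mathbf O}

\begin{document}
\title{On Galois orbits of characters in blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C15 (20C20)}

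\begin{abstract}
We prove a form of Brauer's Problem 21 for Galois orbits that is uniform in the prime: a $p$-block with $\kappa$ families of $p$-conjugate characters has defect at most $c^\kappa$, where $c$ is an absolute constant. We also prove that only finitely many noncyclic groups, for all primes together, occur as Sylow $p$-subgroups of groups whose principal block has a given number of irreducible representations over $\QQ_p$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $G$. Two groups of Galois automorphisms of $\QQ_{|G|}$ are natural in $p$-block theory. The group $\cI$ consists of those that fix every $p'$-root of unity. Navarro's group $\cH$ \cite{Nav04} is generated by $\cI$ and the Frobenius automorphism, which raises $p'$-roots of unity to their $p$th power and fixes $p$-power roots of unity. The group $\cI$ acts on $\Irr(B)$ for each $p$-block $B$, and its orbits are Brauer's \emph{families of $p$-conjugate characters}. For the principal block $B_0(G)$, all of $\cH$ acts. We write
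$$\kappa(B)=|\Irr(B)/\cI|\qquad\text{and}\qquad \rho(G)=|\Irr(B_0(G))/\cH|.$$
Thus $\kappa(B)$ counts the irreducible representations in $B$ over the maximal unramified extension of $\QQ_p$, and $\rho(G)$ counts those in $B_0(G)$ over $\QQ_p$.

Brauer's Problem 21 \cite{Bra63} asks whether $k(B)=|\Irr(B)|$ bounds the order $p^{d(B)}$ of a defect group. K\"ulshammer proved this for $p$-solvable groups \cite{Kul90}, K\"ulshammer and Robinson derived it from the Alperin--McKay conjecture \cite{KR96}, and Moret\'o, Rizo and Schaeffer Fry proved it for principal blocks \cite{MRS}. Recently Fan \cite{Fan} solved the problem in general. He first proves the H\'ethelyi--K\"ulshammer inequality $k(B)\ge2\sqrt{p-1}$ for blocks of positive defect \cite{HK00}, and then bounds the defect for each fixed prime.

Galois action enters this subject in the work of Mar\'oti, Mart\'inez, Schaeffer Fry and Vallejo \cite{MMSV}. They show that, in principal blocks, the bound $2\sqrt{p-1}$ is already reached by the almost $p$-rational characters of $p'$-degree. These characters can fall into very few Galois orbits, so one may ask what remains of Brauer's problem when each orbit is counted once. The prime is no longer bounded, but the defect is.

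\begin{thml}\label{A}
There is an absolute constant $c$ such that
$$d(B)\le c^{\kappa(B)}$$
for every prime $p$ and every $p$-block $B$ of a finite group.
\end{thml}

For a fixed prime, some bound follows from \cite{Fan}, because $k(B)\le\kappa(B)p^{\kappa(B)}$ by Lemma \ref{pairs} below. The point of Theorem \ref{A} is its independence of $p$. This cannot be obtained by bounding $k(B)$: for every $p$ there is a block with defect group $\mathsf C_p\times\mathsf C_p$, $k(B)=2p$ and $\kappa(B)=4$ (Example \ref{ex1}). The bound in \cite{Fan} for the defect is exponential in $k(B)$, and ours is exponential in the smaller number $\kappa(B)$.

For principal blocks we can use the whole of $\cH$, and we also recover a bound for the prime.

\begin{thml}\label{B}
There is a function $f$ such that the following hold for every finite group $G$, every prime $p$ and $P\in\Syl_p(G)$.
\begin{enumerate}
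\item $\log_p|P|\le f(\rho(G))$.
\item If $P$ is not cyclic, then $p\le f(\rho(G))$.
\end{enumerate}
\end{thml}

Since $\cH$-orbits can be arbitrarily long, Theorem \ref{B} strengthens \cite{MRS} even for a fixed prime. Both parts fail for nonprincipal blocks, as we show in Section \ref{final}.

The proofs use the Classification of Finite Simple Groups, but not Zelmanov's theorem or any of the local-global counting conjectures. The main input from simple groups is the following.

\begin{thml}\label{C}
There is an absolute constant $c$ with the following properties.
\begin{enumerate}
\item Let $S$ be quasisimple with $p\nmid|\bZ(S)|$, and let $S/\bZ(S)$ be alternating or of Lie type in characteristic $p$. Let $\zeta\in\Irr(\bZ(S))$. If $\IBr(S|\zeta)$ meets at most $l$ orbits of $\Aut(S)$, then $\log_2|S|\le cl^2$.
\item Let $S$ be nonabelian simple and not of Lie type in characteristic $p$. Let $x\in S$ be $p$-regular and $Q\in\Syl_p(\bC_S(x))$. If the cyclic subgroups of $Q$ lie in at most $k$ orbits of $\Aut(S)$, then $\log_p|Q|\le ck^2$.
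\end{enumerate}
\end{thml}

Section \ref{linear} bounds the dimension of a module in terms of orbits of lines and Brauer characters, assuming Theorem \ref{C}(i). Section \ref{known} recalls what we need about blocks. Theorems \ref{C}, \ref{A} and \ref{B} are proved in Sections \ref{simple}, \ref{pfA} and \ref{pfB}, respectively, and Section \ref{final} contains the examples. We follow the notation of \cite{Nav98}. The letters $c_1,c_2,\dots$ denote absolute constants.

\section{A bound on the dimension of a module}\label{linear}

\subsection{Statement of the result}
Let a finite group $T$ act linearly on a nonzero finite $\FF_p$-space $V$. Let $Z\lhd T$ act trivially on $V$, and let $\varphi\in\IBr(Z)$ be $T$-invariant. Put $l=|\IBr(T|\varphi)|$. Let $a=a(T,V)$ be the number of $T$-orbits on the pairs $(U,\psi)$, where $U$ is a line (a one-dimensional subspace) of $V$ and $\psi\in\IBr(\bC_T(U)|\varphi)$. Note that $T$ has at most $a$ orbits on lines.

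\begin{thm}\label{dim}
There is an absolute constant $c\ge1$ such that $\dim V\le(4^al)^c$.
\end{thm}

We reduce to primitive groups by Clifford theory. Fan \cite[Section 2]{Fan} makes a reduction of this kind for ordinary projective characters of coprime groups, and the inequality for $l$ in Lemma \ref{red}(iii) also appears there. Our description of primitive groups is the standard one; compare \cite{GMP}.

\subsection{Preliminaries}

\begin{lem}\label{red}
\begin{enumerate}
\item Let $G$ act on $V$, let $C=\bC_G(V)$ and $\theta\in\IBr(C)$. Consider the pairs $(U,\psi)$ with $U\le V$, $\dim U\le1$ and $\psi\in\IBr(\bC_{G_\theta}(U)|\theta)$. Then $\psi^{\bC_G(U)}$ is irreducible, and $(U,\psi)\mapsto(U,\psi^{\bC_G(U)})$ induces an injection from $G_\theta$-orbits to $G$-orbits.
\item If $0<W<V$ is a $T$-submodule, then $a(T,W)+a(T,V/W)\le a$.
\item Suppose that $T$ transitively permutes the summands of $V=V_1\oplus\dots\oplus V_t$, and let $T_1$ be the stabilizer of $V_1$. Then $a(T_1,V_1)\le a-t+1$ and $|\IBr(T_1|\varphi)|\le tl$.
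\end{enumerate}
\end{lem}
\begin{proof}
(i) Irreducibility is the Clifford correspondence. Suppose $g\in G$ carries the image of $(U,\psi)$ to that of $(U',\psi')$. Then $\theta^g$ and $\theta$ are $\bC_G(U')$-conjugate, so we may assume that $g\in G_\theta$. By uniqueness of Clifford correspondents, $\psi^g=\psi'$.

(ii) Consider the $T$-invariant functions $F(U,h)$, defined for lines $U$ and $p$-regular $h\in\bC_T(U)$, such that each $F(U,\cdot)$ is in the span of $\IBr(\bC_T(U)|\varphi)$. They form a space of dimension $a$. Those supported on lines in $W$ form a subspace of dimension $a(T,W)$. Given such a function $F$ for $V/W$, put $F^*(U,h)=F((U+W)/W,h)$ if $U\not\le W$, and $F^*(U,h)=0$ otherwise. A $p$-regular element that fixes a vector of $V/W$ fixes one of its preimages. Hence $F\mapsto F^*$ is injective, and (ii) follows.

(iii) The pairs whose line lies in some $V_i$ form $a(T_1,V_1)$ orbits. Lines spanned by vectors with $2,3,\dots,t$ nonzero components give at least $t-1$ further orbits.

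A simple $T_1$-module $M$ over $\varphi$ embeds in a simple quotient $L$ of its induced module, and $\dim M\ge\dim L/t$. Nonisomorphic simple submodules of $L$ form a direct sum. So each $L$ accounts for at most $t$ modules $M$.
\end{proof}

\begin{lem}\label{comp}
Let $E=S_1\cdots S_t\lhd G$ be a product of components of $G$, with $p\nmid|\bZ(E)|$. Let $\zeta\in\Irr(\bZ(E))$, and let $Y_i\subseteq\IBr(S_i|\zeta_{\bZ(S_i)})$ be nonempty. If the characters $\psi_1\cdots\psi_t$ with $\psi_i\in Y_i$ lie in at most $l$ orbits of $G$, then each $Y_i$ meets at most $l$ orbits of $\Aut(S_i)$.
\end{lem}
\begin{proof}
The multiset of isomorphism types of the pairs $(S_j,\psi_j)$ is constant on $G$-orbits. Now vary $\psi_i$ and keep the other factors fixed.
\end{proof}

\subsection{Primitive groups}

\begin{lem}\label{prim}
Theorem \ref{dim} holds if $H=T/Z$ is faithful, irreducible and primitive on $V$.
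\end{lem}
\begin{proof}
Let $n=\dim V\ge2$. Counting lines gives
\begin{equation}\label{lines}
p^{n-1}\le a|H|.
\end{equation}
This is our only use of $a$. We may therefore replace $(T,Z,\varphi)$ by an isomorphic modular character triple in which $Z$ is a central $p'$-group \cite[Chapter 8]{Nav98}.

Every normal subgroup of $H$ is homogeneous on $V$. Let $A$ be maximal among the abelian normal subgroups of $H$. Then $A$ is cyclic and spans a field of order $p^m$, where $m\mid n$. The subgroup $H_0=\bC_H(A)$ has index at most $m$.

Suppose $m=n$. Then $H_0$ is cyclic, so $H_0=A$. The preimage of $A$ in $T$ is abelian and has $|A|$ characters over $\varphi$, in $T$-orbits of length at most $n$. Hence $|A|\le nl$, and \eqref{lines} gives $2^{n-1}\le an^2l$. This is enough.

Now suppose $m\le n/2$. Let $N$ be the Fitting subgroup and $E=S_1\cdots S_t$ the layer of $H_0$. By maximality, $A$ contains every abelian normal subgroup of $H$ that lies in $H_0$. Hence $\bZ(N)=A$, $\bZ(E)\le A$ and $\bC_{H_0}(NE)=A$. Also $N$ has class at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian and noncentral.

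By homogeneity, the absolutely irreducible constituents of $V_N$ are Galois conjugate, hence faithful. Thus $|N:A|\le n^2$. The number of automorphisms of $N$ that centralize $A$ is therefore at most
$$|\Aut(N/A)|\,|\mathrm{Hom}(N/A,A)|\le n^{4\log_2n+2}.$$
Likewise, a constituent of $V_E$ is a tensor product of faithful representations of the $S_i$, of degrees $d_i\ge2$ with $\prod d_i\le n$. We claim that
\begin{equation}\label{aut}
\log_2|\Aut(S_i)|\le c_1\bigl(l^2+(\log_2d_i)^2\bigr).
\end{equation}
As $S_i$ is $2$-generated, it is enough to bound $\log_2|S_i|$. Sporadic groups are harmless. If $S_i$ is of Lie type of rank $r$ over $\FF_q$ with $p\nmid q$, then $d_i\ge q^{r/c_2}$ by \cite{LS74} and $|S_i|\le q^{c_3r^2}$, which gives the claim.

In the remaining cases, let $\hat E\lhd T$ be the derived subgroup of the preimage of $E$. It is a product of components covering the $S_i$, and its center is a $p'$-group. Choose $\zeta\in\Irr(\bZ(\hat E))$ that agrees with $\varphi$ on $Z\cap\hat E$. Each member of $\IBr(\hat E|\zeta)$ lies under a member of $\IBr(T|\varphi)$, so these characters lie in at most $l$ orbits of $T$. Lemma \ref{comp} and Theorem \ref{C}(i) now give \eqref{aut}.

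The group $H_0/A$ acts faithfully on $NE$, and $t\le\log_2n$. Putting the estimates together,
$$\log_2|H|\le\tfrac n2\log_2p+c_4l^2(\log_2n)^2.$$
By \eqref{lines}, $n/2-1\le\log_2a+c_4l^2(\log_2n)^2$. Hence $n\le(4^al)^c$ for a suitable absolute constant $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
We take $c\ge1$ from Lemma \ref{prim} and use induction on $a$. Let $C=\bC_T(V)$ and $\theta\in\IBr(C|\varphi)$. By Lemma \ref{red}(i), passing to $(T_\theta,C,\theta)$ increases neither $a$ nor $l$. So we may assume that $T/Z$ is faithful.

If $V$ is reducible, then Lemma \ref{red}(ii) gives $\dim V\le2(4^{a-1}l)^c$. If $V$ is irreducible and imprimitive with $t\ge2$ summands, then Lemma \ref{red}(iii) gives
$$\dim V\le t(4^{a-t+1}tl)^c\le(4^al)^c,$$
because $t^2\le4^{t-1}$. Otherwise Lemma \ref{prim} applies.
\end{proof}

\section{Known results on blocks}\label{known}

In this section $B$ is a $p$-block of $G$ with defect group $D$.

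\begin{lem}\label{pairs}
The number $\kappa(B)$ is the number of $G$-orbits on the pairs $(U,\psi)$, where $U$ is a cyclic $p$-subgroup and $\psi\in\IBr(\bC_G(U))$ lies in a block that induces to $B$. In particular:
\begin{enumerate}
\item $|\IBr(B)|\le\kappa(B)$, the cyclic subgroups of $D$ lie in at most $\kappa(B)$ classes of $G$, and $D$ has exponent less than $p^{\kappa(B)}$.
\end{enumerate}
Similarly:
\begin{enumerate}\setcounter{enumi}{1}
\item $G$ has at most $\rho(G)$ classes of cyclic $p$-subgroups, and $\cH$ has at most $\rho(G)$ orbits on $\IBr(B_0(G))$.
\end{enumerate}
\end{lem}
\begin{proof}
The generalized decomposition matrix $(d^u_{\chi\psi})$ of $B$ is invertible, and every $u\in D$ occurs in it \cite[Chapter 5]{Nav98}. If $\gamma\in\cH$ raises $p$-power roots of unity to the power $s$, then $d^u_{\chi^\gamma\psi^\gamma}=d^{u^s}_{\chi\psi}$. Apply Brauer's permutation lemma to $\cI$, which fixes each $\psi$, and to $\cH$ when $B$ is principal.
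\end{proof}

\begin{lem}\label{quot}
Let $N\lhd G$ and $P\in\Syl_p(G)$.
\begin{enumerate}
\item If $N\neq1$ is a $p$-group, then $G/N$ has a block $\bar B$ with defect group $D/N$ and $\kappa(\bar B)<\kappa(B)$.
\item $\rho(G/N)\le\rho(G)$, and the inequality is strict if $p$ divides $|N|$.
\item If $\bC_G(P\cap N)\le N$, then $G/N$ has at most $\rho(G)$ classes of cyclic subgroups, and the map $x\mapsto x^p$ has at most $\rho(G)$ orbits on its $p$-regular classes.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) and (ii), use block domination \cite[Theorem 9.9]{Nav98}. The inequalities are strict because $\sum_{\chi\in\Irr(B)}\chi(1)\chi(u)=0$ for every $p$-element $u\ne1$.

In (iii), $B_0(G)$ is the only block covering $B_0(N)$ \cite[Theorem 9.19 and Lemma 9.20]{Nav98}. So $\cH$ has at most $\rho(G)$ orbits on $\Irr(G/N)$, and hence on the classes of $G/N$.
\end{proof}

The next lemma is a case of the theory of K\"ulshammer and Puig \cite{KP90}. We include a proof in order to keep track of the Galois action.

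\begin{lem}\label{KP}
Suppose that $B$ covers a $G$-invariant block of defect zero of $N\lhd G$. Then some central extension of $G/N$ has a block $B^*$ with $d(B^*)=d(B)$ and $\kappa(B^*)=\kappa(B)$.
\end{lem}
\begin{proof}
Let $W$ be the ring of Witt vectors of $\overline\FF_p$, with field of fractions $K$. Regard $B$ as a $W$-algebra. Then $\kappa(B)$ is the number of simple components of $K\otimes_WB$.

Let $e\in WN$ be the idempotent of the covered block, and let $\theta$ be its character. Since $WNe$ is a full matrix algebra over $W$, the Skolem--Noether theorem gives
$$WGe\cong WNe\otimes_WW_\alpha[G/N]$$
for some $\alpha\in H^2(G/N,W^\times)$.

Let $Q/N\in\Syl_p(G/N)$. The block $WQe$ is nilpotent, and its defect groups are complements to $N$ in $Q$. By \cite{BP80} it has a character of height zero whose generalized decomposition numbers are $\pm1$. This character is $\cI$-invariant, and its degree shows that it extends $\theta$. It yields a $K$-algebra homomorphism $K_\alpha[Q/N]\to K$, which sends the standard basis of the twisted group algebra to units of $W$. So $\alpha$ is trivial on $Q/N$.

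Now $W^\times=\overline\FF_p^\times\times(1+pW)$, and $H^2(G/N,1+pW)$ is a $p$-group. Hence $\alpha$ is represented by $p'$-roots of unity, and $W_\alpha[G/N]$ is a sum of blocks of a central $p'$-extension of $G/N$. Therefore $B\cong WNe\otimes_WB^*$ for one of these blocks $B^*$, and $\kappa(B)=\kappa(B^*)$. Corresponding characters have the same defect, as $\theta(1)_p=|N|_p$. Thus $d(B)=d(B^*)$.
\end{proof}

\section{Simple groups}\label{simple}

We now prove Theorem \ref{C}. Any finite set of groups $S$ can be ignored by enlarging $c$. Standard facts on simple groups and their automorphisms can be found in \cite{GLS}.

\subsection{Part (i) of Theorem \ref{C}}
Suppose that $S/\bZ(S)=\mathfrak A_s$ with $s\ge8$, so that $|\bZ(S)|\le2$. Choose $r\in\{3,5\}$ with $r\ne p$. For $0\le j\le s/r$, let $X_j$ be the set of $r$-elements of $S$ that map to a product of $j$ disjoint $r$-cycles. Define a function on $p$-regular elements by $F_j(xz)=\zeta(z)$ for $x\in X_j$ and $z\in\bZ(S)$, and let it be zero elsewhere. The $F_j$ are linearly independent and $\Aut(S)$-invariant, and they lie in the span of $\IBr(S|\zeta)$. Hence $l>s/5$, and the result follows.

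In the Lie type case we may assume that $S$ is a quotient of $\mathbf G^F$, where $\mathbf G$ is simply connected of rank $r$. Let $q$ be the usual field parameter and $Z=\bZ(\mathbf G^F)$. By Steinberg's theorem, $\mathbf G^F$ has $q^r$ simple modules. If $Z\ne1$, they are labelled by the weights $\sum\lambda_i\omega_i$ with $0\le\lambda_i<q$, and $Z$ acts through the highest weight.

If $r\le2$, then $|Z|\le3$ and one fundamental weight generates $\Irr(Z)$. So at least $\lfloor q/3\rfloor$ simple modules lie over $\zeta$.

If $r\ge3$, then two coordinates $\lambda_i$ suffice to obtain any character of $Z$, whatever the other coordinates are. In type $A$ use $\omega_1$ and $\omega_2$, noting that $|Z|\le q+1$. In type $D$ use the half-spin weights, and in type $E_6$ the two minuscule weights. In the other types $|Z|\le2$. So at least $q^{r-2}$ simple modules lie over $\zeta$.

Since $|\Out(S)|\le c_5r\log_2q$, in both cases we obtain $q^{r/3}\le c_6l\log_2(q^r)$. Thus $q^r\le c_7l^4$. As $|S|\le q^{c_3r^2}$, part (i) follows. \qed

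\subsection{Part (ii) of Theorem \ref{C}}
For a solvable group $X$, let $\lambda(X)$ be the least length of a subnormal series with cyclic factors. This number does not increase on passing to subgroups or quotients. The exponent of $Q$ is less than $p^k$, so $\log_p|Q|\le k\lambda(Q)$. It suffices to show that $\lambda(Q)\le c_8k$.

If $S$ is of Lie type of rank at most $8$, then it embeds in some $\GL_n(\FF)$, with $n$ absolutely bounded and $\FF$ algebraically closed of characteristic different from $p$. Then $Q$ is monomial and $\lambda(Q)\le2n$.

Let $S=\mathfrak A_n$ with $n\ge7$. Suppose that $x$ has $m_i$ cycles of length $i$, and put $w=\sum\lfloor m_i/p\rfloor$. A Sylow $p$-subgroup $R\ge Q$ of $\bC_{\mathfrak S_n}(x)$ has order at most $p^{2w}$ and contains $w$ elements of order $p$ with disjoint supports. Products of an even number of these lie in $Q$. Comparing the sizes of supports gives $\lfloor w/2\rfloor<k$, so $\lambda(Q)\le4k$.

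It remains to treat $S=\Omega/\bZ(\Omega)$, where $\Omega$ is a quasisimple classical group on its natural module $V$ and $\dim V>8$. Let $I$ be the full isometry group, with $I=\GL(V)$ in the linear case. Then $I/\Omega$ is abelian of rank at most $2$.

Lift $x$ to a $p$-regular $\hat x\in\Omega$. If a $p$-element $g\in\Omega$ centralizes $x$, then $[\hat x,g]$ is central of order dividing both $o(g)$ and $o(\hat x)$, so it is trivial. Hence $Q$ is the image of $R\cap\Omega$ for some $R\in\Syl_p(\bC_I(\hat x))$.

Let $A$ be maximal among the abelian normal subgroups of $R$, so that $\bC_R(A)=A$. Grouping the irreducible $A$-submodules of $V$ by their kernels, write
$$V=\bC_V(A)\oplus V_1\oplus\dots\oplus V_m.$$
This decomposition is orthogonal if there is a form. The $V_j$ are stabilized by $\hat x$ and permuted by $R$. Let $A_j\le I$ act as $A$ does on $V_j$ and trivially on the other summands. Each $A_j$ is cyclic and nontrivial. The group $A_1\times\dots\times A_m$ is an abelian $p$-subgroup of $\bC_I(\hat x)$ normalized by $R$. So it lies in $R$, and it equals $A$ by maximality. Now $R/A$ acts faithfully on $A$ and permutes the $A_j$. Since $\lambda(\Aut(A_j))\le2$ and $|\mathfrak S_m|_p\le p^m$, we get $\lambda(Q)\le\lambda(R)\le4m$.

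To bound $m$, form $s=\lfloor m/3\rfloor$ disjoint triples of the $A_j$. The product of the $i$th triple has rank $3$, so it contains an element $g_i\in\Omega$ of order $p$. Number these so that $\dim[V,g_i]$ is nondecreasing, and put $h_i=g_1\cdots g_i$ for $i\le s/2$. Then $\dim[V,h_i]$ is strictly increasing and at most $\frac12\dim V$. So the largest dimension of an eigenspace of $h_i$ over the algebraic closure is $\dim\bC_V(h_i)$, which is strictly decreasing in $i$.

This largest dimension is unchanged by scalar multiplication, by a change of generator of $\langle h_i\rangle$, and by automorphisms of $S$. Thus $\lfloor s/2\rfloor\le k$ and $m\le6k+5$, as required. \qed

\section{Proof of Theorem A}\label{pfA}

With $c$ as in Theorem \ref{dim} and $c_9$ large, put
$$g(\kappa)=c_9\kappa^3+\sum_{j=1}^\kappa(4^jj)^c.$$
Theorem \ref{A} follows from the next statement.

\begin{thm}
If $B$ is a $p$-block of $G$, then $d(B)\le g(\kappa(B))$.
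\end{thm}
\begin{proof}
Choose a counterexample with $\kappa=\kappa(B)$ minimal and, subject to this, with $|G:\bZ(G)|$ minimal. Let $D$ be a defect group of $B$.

\medskip
\textit{Step 1: We have $\bO_p(G)=1$.}

\medskip
Otherwise let $V$ be a minimal normal $p$-subgroup and $C=\bC_G(V)$. Choose $\theta\in\IBr(C)$ in a block covered by $B$. The idempotent $e_B$ lies in $\overline\FF_pC$ \cite[Chapter 4]{Nav98}. So for $U\le V$ we have $\mathrm{Br}_U(e_B)=e_B$, and $e_B$ acts as the identity on every simple $\bC_G(U)$-module over $\theta$. The block of such a module therefore induces to $B$.

By Lemmas \ref{red}(i) and \ref{pairs}, the numbers $a$ and $l$ for $(G_\theta,C,\theta)$ acting on $V$ are at most $\kappa$. Theorem \ref{dim} gives $\dim V\le(4^\kappa\kappa)^c$. By Lemma \ref{quot}(i) and minimality,
$$d(B)\le(4^\kappa\kappa)^c+g(\kappa-1)\le g(\kappa),$$
a contradiction.

\medskip
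\textit{Step 2: If $N\lhd G$, then $B$ covers a unique block of $N$. If this block has defect zero, then $N\le\bZ(G)$.}

\medskip
The Fong--Reynolds correspondence \cite[Theorem 9.14]{Nav98} preserves the defect. It is given by induction of characters, so it preserves $\kappa$. This proves the first assertion. For the second, $\bZ(G)$ is a $p'$-group by Step 1, so the covered block of $N\bZ(G)$ also has defect zero. Apply Lemma \ref{KP} to $N\bZ(G)$ and use minimality.

\medskip
\textit{Final step.} By Steps 1 and 2, the Fitting subgroup of $G$ is the $p'$-group $\bZ(G)$. Hence the layer $E=S_1\cdots S_t$ satisfies $\bC_G(E)=\bZ(G)$.

Let $b$ be the block of $E$ covered by $B$, and $b_i$ the block of $S_i$ covered by $b$. Then $D\cap E=Q_1\times\dots\times Q_t$, where $Q_i$ is a defect group of $b_i$. The product of those $S_i$ with $Q_i=1$ is normal in $G$, so every $Q_i$ is nontrivial by Step 2. Elements of $D\cap E$ with different numbers of nontrivial coordinates generate nonconjugate subgroups. Thus $t<\kappa$ by Lemma \ref{pairs}.

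Suppose that $S_i/\bZ(S_i)$ is of Lie type in characteristic $p$. Apart from finitely many groups, $\IBr(b_i)$ consists of all irreducible Brauer characters with a given central character, other than the Steinberg character \cite{Hum71}. The group $G$ has at most $|\IBr(B)|\le\kappa$ orbits on $\IBr(b)$. By Lemma \ref{comp} and Theorem \ref{C}(i), $\log_p|Q_i|\le c_{10}\kappa^2$.

For the other components, recall that $Q_i$ is a Sylow $p$-subgroup of the centralizer of a $p$-regular element of $S_i$ \cite[Chapter 4]{Nav98}. The same is true of its isomorphic image in $S_i/\bZ(S_i)$, because $p\nmid|\bZ(S_i)|$. Cyclic subgroups of $Q_i$ that are conjugate in $G$ are conjugate under $\Aut(S_i)$. So Lemma \ref{pairs} and Theorem \ref{C}(ii) again give $\log_p|Q_i|\le c_{10}\kappa^2$.

Finally, $D/(D\cap E)$ embeds in $\Out(E/\bZ(E))$. Every nonabelian simple group $S$ has $\lambda(\Out(S))\le5$, so $\lambda(D/(D\cap E))\le6t$. As $D$ has exponent less than $p^\kappa$, we conclude that
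$$d(B)\le c_{10}t\kappa^2+6t\kappa\le c_9\kappa^3.$$
This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem B}\label{pfB}

Fix a positive integer $\rho$. In this section, \emph{bounded} means bounded in terms of $\rho$ alone.

We use a theorem of Hung and Mar\'oti \cite{HM22}: for every prime $p$, a simple group of Lie type of rank $r$ over $\FF_q$ has more than $q^r/(17r^2)$ classes of $p$-regular elements. Consequently, if these form at most $L$ orbits under the automorphism group, then
\begin{equation}\label{HM}
q^r\le c_{11}Lr^3\log_2q.
\end{equation}

\begin{thm}\label{B1}
If $\rho(G)\le\rho$, then $\log_p|G|_p$ is bounded.
\end{thm}
\begin{proof}
We use induction on $\rho$. By Lemma \ref{quot}(ii), we may assume that $\bO_{p'}(G)=1$, and it suffices to bound $\log_p|N|_p$ for a minimal normal subgroup $N$.

Suppose that $N=S^t$ with $S$ nonabelian simple. Then $t<\rho$ by Lemma \ref{pairs}(ii). If $S$ is not of Lie type in characteristic $p$, apply Theorem \ref{C}(ii) with $x=1$. Otherwise, discarding finitely many groups, the Frobenius automorphism acts on $\IBr(S)$ as a field automorphism of $S$. Each $\psi\times1\times\dots\times1$ with $\psi\in\IBr(B_0(S))$ lies under a member of $\IBr(B_0(G))$. So $\IBr(B_0(S))$ meets at most $\rho$ orbits of $\Aut(S)$. It omits only the Steinberg character, so $|S|$ is bounded by Theorem \ref{C}(i).

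Now let $N$ be abelian of order $p^n$, and put $H=G/\bC_G(N)$. Then $H$ has at most $\rho$ orbits on the lines of $N$, so $p^{n-1}\le\rho|H|$. By Lemma \ref{quot}(iii), $H$ has at most $\rho$ classes of cyclic subgroups. Thus $|H|$ has at most $\rho$ prime divisors, and $H$ has chief length at most $\rho$.

Let $h\in H$ be $p$-regular. Its eigenvalues on $N$ have degree at most $n$ over $\FF_p$, so $p$ has order at most $n$ modulo each prime power dividing $o(h)$. Hence $p$ has order at most $n^\rho$ modulo $o(h)$. By Lemma \ref{quot}(iii) again, $H$ has at most $L=\rho n^\rho$ classes of $p$-regular elements.

Consider a chief factor $X/Y$ of $H$. If it is abelian, then $H/X$ has at most $pL$ orbits on it, so $|X:Y|\le pL|H:X|$. Otherwise $X/Y=S^t$ with $t<\rho$, and $|S|$ has at most $\rho$ prime divisors. Then either $|S|$ is bounded or, by Zsigmondy's theorem, $S$ is of Lie type of bounded rank. In the latter case \eqref{HM} bounds $|S|$ by a bounded power of $2L$.

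Descending a chief series, we obtain $|H|\le(pL)^C$ with $C$ bounded. Therefore $p^{n-1}\le\rho(p\rho n^\rho)^C$, and $n$ is bounded.
\end{proof}

\begin{thm}
If $\rho(G)\le\rho$ and $p$ is large enough in terms of $\rho$, then $P\in\Syl_p(G)$ is cyclic.
\end{thm}
\begin{proof}
Let $G$ be a counterexample of least order, and let $N$ be a minimal normal subgroup. Then $G/N$ has cyclic Sylow $p$-subgroups, so $Q=P\cap N$ is nontrivial. Let $X=\bN_G(Q)/\bC_G(Q)$, and let $X_0$ be the image of $\bN_N(Q)$ in $X$.

\medskip
\textit{Step 1: The group $Q$ is abelian and $|X_0|$ is bounded.}

\medskip
We may assume that $N=S^t$, with $S$ nonabelian simple and $t<\rho$. Since $p$ divides $|S|$ and is large, the proof of Theorem \ref{B1} shows that $S$ is not of Lie type in characteristic $p$. Nor is $S$ sporadic.

The set $\Irr(B_0(S))$ meets at most $\rho$ orbits of $\Aut(S)\times\cH$. For $n\ge p$, the principal block of $\mathfrak S_n$ has at least $p$ characters, all rational, so $S$ is not alternating. Hence $S$ is of Lie type over $\FF_q$ with $p\nmid q$.

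Let $W_e$ be the relative Weyl group of a Sylow $e$-torus, where $e$ is the order of $q$ modulo $p$ (with the usual modification for Suzuki and Ree groups). If $S$ is exceptional, then $|W_e|$ is absolutely bounded. If $S$ is classical, then $B_0(S)$ contains the $e$-Harish-Chandra series of the trivial character, which has $k(W_e)$ members \cite{BMM,CE94}. These unipotent characters are rational, and their $\Aut(S)$-orbits have length at most $3$ \cite[Section 4.5]{GM20}. So $k(W_e)\le3\rho$, and $|W_e|$ is bounded by Landau's theorem.

In particular $p\nmid|W_e|$. A Sylow $p$-subgroup of $S$ is then abelian, and its automizer in $S$ is a section of $W_e$ \cite[Section 5]{Mal07}. This proves Step 1.

\medskip
\textit{Step 2: The group $X$ has a normal Sylow $p$-subgroup of bounded index.}

\medskip
By the Frattini argument, $M=N\bC_G(Q)$ is normal and $G/M\cong X/X_0$. Moreover, Lemma \ref{quot}(iii) applies to $M$. By Theorem \ref{B1}, $\Omega_1(Q)$ has bounded rank $n$. The kernel of the action of $X$ on $\Omega_1(Q)$ is a $p$-group, so $x^{p^{n!}}=x$ for every $p$-regular $x\in X$. Hence $X$ has at most $\rho\,n!\,|X_0|$ classes of $p$-regular elements.

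By the theorem of Larsen and Pink \cite{LP11}, $X$ has normal subgroups $X_3\le X_2\le X_1$ with the following properties: $X_3$ is a $p$-group, $X_2/X_3$ is an abelian $p'$-group, $X_1/X_2$ is a product of simple groups of Lie type in characteristic $p$, and $|X:X_1|$ is bounded. Since $p$ is large, \eqref{HM} forces $X_1=X_2$. Then $X$ has boundedly many orbits on $X_2/X_3$, each of bounded length. So $|X:X_3|$ is bounded, and in particular less than $p$.

\medskip
\textit{Final step.} The subgroup $Q$ is abelian and strongly closed. It is therefore normal in the fusion system of $G$ on $P$, and it lies in every essential subgroup $R$ \cite[Section I.4]{AKO}. The automizer of such an $R$ acts on $Q$ through a subgroup of $X$, and it acts on the cyclic group $R/Q$. The common kernel of these actions is a $p$-group. By Step 2 the automizer has a normal Sylow $p$-subgroup, which is impossible. So there are no essential subgroups, and $\bN_G(P)$ controls fusion in $P$.

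Put $E=\bN_G(P)/P\bC_G(P)$. By coprime action, $|E|\le|X|_{p'}\,e_0$, where $e_0$ is the inertial index of $B_0(G/N)$. This block has cyclic defect groups, so it has $e_0$ simple modules. By Green's walk around the Brauer tree \cite{Gre74}, each of their projective covers is a term of the minimal projective resolution of the trivial module. That resolution is defined over $\FF_p$. Hence $\cH$ fixes every member of $\IBr(B_0(G/N))$, and $e_0\le\rho$ by Lemma \ref{pairs}(ii). Thus $|E|$ is bounded.

Since $P$ is not cyclic, $P/\Phi(P)$ has at least $p+1$ lines. Cyclic subgroups of $P$ that map onto lines in different $E$-orbits are not conjugate in $G$. So $p+1\le\rho|E|$, a contradiction.
\end{proof}

The last two theorems together prove Theorem \ref{B}.

\section{Final comments}\label{final}

\subsection{Arbitrary blocks}
Our first example shows that Theorem \ref{B}(ii) fails for nonprincipal blocks, even when $\cI$-orbits are counted.

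\begin{exa}\label{ex1}\upshape
Let $m=p-1$, and let $E=\langle x,y\rangle$ be the Heisenberg group over $\mathbb Z/m$, with center $Z=\langle[x,y]\rangle$. Let $x$ and $y$ act on $V=\FF_p^2$ by multiplying the first and the second coordinate, respectively, by a primitive root. The characters of $V\rtimes E$ over a faithful $\mu\in\Irr(Z)$ form a block $B$ with defect group $V$.

We count the pairs of Lemma \ref{pairs}. The subgroup $U=1$ gives one pair, because $\mu$ is fully ramified in $E$. The centralizer of the first axis is $V\langle y,Z\rangle$. It has $m$ irreducible Brauer characters over $\mu$, and $\langle x\rangle$ permutes them transitively. The second axis behaves in the same way. The other lines form a single orbit, with centralizer $V\times Z$. Thus $\kappa(B)=4$, whereas $k(B)=2p$.
\end{exa}

The second example shows that in Theorem \ref{A} we cannot replace $\cI$ by the stabilizer $\cH_B$ of $B$ in $\cH$.

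\begin{exa}\upshape
Let $q=p^n$ and $m=q-1$. Let a cyclic group $E$ of order $m^2$ act on $\FF_q$ through a surjection onto $\FF_q^\times$ with kernel $Z$. The characters of $\FF_q\rtimes E$ over a faithful $\mu\in\Irr(Z)$ form a block $B$ of defect $n$. It consists of one character of degree $m$ and the linear characters $\nu^{1+mj}$, where $\nu$ extends $\mu$ and $0\le j<m$.

The $n$th power of the Frobenius automorphism fixes $\mu$. It permutes these linear characters transitively, since $q^j\equiv1+mj\pmod{m^2}$. So $\cH_B$ has two orbits on $\Irr(B)$, for every $n$.
\end{exa}

\subsection{Related problems}
The cyclic exception in Theorem \ref{B}(ii) is needed, as $\rho(\mathsf C_p)=2$. If $2^n-1$ is prime, then $\FF_{2^n}\rtimes\FF_{2^n}^\times$ has only three irreducible rational representations. So Theorem \ref{B}(i) could hold with $\QQ$ in place of $\QQ_p$ only if there were finitely many Mersenne primes.

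We do not know the true order of growth in Theorem \ref{A}. The exponential loss comes from the induction in Theorem \ref{dim}. In the other direction, the group $\mathsf C_{p^d}$ has $d+1$ families.

\begin{que}
Is there an absolute constant $c$ such that $d(B)\le c\,\kappa(B)$ for every block $B$?
\end{que}

\begin{thebibliography}{MMSV24}\small
\bibitem[AKO11]{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, Cambridge Univ. Press, 2011.
\bibitem[Bra63]{Bra63} R. Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics I}, Wiley, 1963, 133--175.
\bibitem[BMM93]{BMM} M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite reductive groups, \emph{Ast\'erisque} 212 (1993), 7--92.
\bibitem[BP80]{BP80} M. Brou\'e and L. Puig, A Frobenius theorem for blocks, \emph{Invent. Math.} 56 (1980), 117--128.
\bibitem[CE94]{CE94} M. Cabanes and M. Enguehard, On unipotent blocks and their ordinary characters, \emph{Invent. Math.} 117 (1994), 149--164.
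\bibitem[Fan26]{Fan} X. Fan, Navarro's Problem 2.5, the H\'ethelyi--K\"ulshammer conjecture, and Brauer's Problem 21, arXiv:2612.02126.
\bibitem[GM20]{GM20} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type}, Cambridge Univ. Press, 2020.
\bibitem[GLS98]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem[Gre74]{Gre74} J. A. Green, Walking around the Brauer tree, \emph{J. Austral. Math. Soc.} 17 (1974), 197--213.
\bibitem[GMP17]{GMP} R. M. Guralnick, A. Mar\'oti and L. Pyber, Normalizers of primitive permutation groups, \emph{Adv. Math.} 310 (2017), 1017--1063.
\bibitem[HK00]{HK00} L. H\'ethelyi and B. K\"ulshammer, On the number of conjugacy classes of a finite solvable group, \emph{Bull. London Math. Soc.} 32 (2000), 668--672.
\bibitem[Hum71]{Hum71} J. E. Humphreys, Defect groups for finite groups of Lie type, \emph{Math. Z.} 119 (1971), 149--152.
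\bibitem[HM22]{HM22} N. N. Hung and A. Mar\'oti, $p$-Regular conjugacy classes and $p$-rational irreducible characters, \emph{J. Algebra} 607 (2022); arXiv:2004.05194, Theorem 6.1.
\bibitem[K\"ul90]{Kul90} B. K\"ulshammer, Landau's theorem for $p$-blocks of $p$-solvable groups, \emph{J. Reine Angew. Math.} 404 (1990).
\bibitem[KP90]{KP90} B. K\"ulshammer and L. Puig, Extensions of nilpotent blocks, \emph{Invent. Math.} 102 (1990), 17--71.
\bibitem[KR96]{KR96} B. K\"ulshammer and G. R. Robinson, Alperin--McKay implies Brauer's Problem 21, \emph{J. Algebra} 180 (1996), 208--210.
\bibitem[LS74]{LS74} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.
\bibitem[LP11]{LP11} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.
\bibitem[Mal07]{Mal07} G. Malle, Height 0 characters of finite groups of Lie type, \emph{Represent. Theory} 11 (2007), 192--220.
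\bibitem[MMSV24]{MMSV} A. Mar\'oti, J. M. Mart\'inez, A. A. Schaeffer Fry and C. Vallejo, On almost $p$-rational characters in principal blocks, arXiv preprint, 2024.
\bibitem[MRS23]{MRS} A. Moret\'o, N. Rizo and A. A. Schaeffer Fry, Brauer's Problem 21 for principal blocks, arXiv:2310.00134.
\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge Univ. Press, 1998.
\bibitem[Nav04]{Nav04} G. Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. of Math.} 160 (2004), 1129--1140.
\end{thebibliography}
\end{document}
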